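\documentclass[a4paper,11pt]{amsart}

\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath,amsfonts}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ass}[defi]{Assumption}

\theoremstyle{remark}
\newtheorem{rem}[defi]{Remark}

\theoremstyle{plain}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cl}{\mathcal}

\begin{document}

\title[Class numbers of triples of quadratic fields]{On the simultaneous divisibility of class numbers for triples of quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

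\subjclass[2020]{11R29, 11R11, 11G05}
\keywords{quadratic fields, class numbers, elliptic curves, ideal class pairing}

\begin{abstract}
Let $N$ and $m$ be positive integers and write $h(D)$ for the class number of $\Q(\sqrt D)$. We prove that $h(D)$, $h(-D)$ and $h(-mD)$ are all divisible by $N$ for infinitely many square-free $D>0$. We obtain the same conclusion for three imaginary fields $\Q(\sqrt{aD})$, $\Q(\sqrt{bD})$, $\Q(\sqrt{cD})$ when the conic $ax^2+by^2=cz^2$ has a rational point and certain conditions at $2$, $3$ and $5$ hold; an example is $\Q(\sqrt D)$, $\Q(\sqrt{2D})$, $\Q(\sqrt{7D})$. For arbitrary $N$, a result of this kind was known for pairs of imaginary fields (Komatsu). The ideal classes are obtained by pairing a divisible point of an elliptic curve with several auxiliary points.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be an integer which is not a square, and denote by $\Cl(D)$ and $h(D)$ the ideal class group and the class number of $\Q(\sqrt D)$. Fix a positive integer $N$. By theorems of Nagell (\cite{Na}) in the imaginary case and of Yamamoto (\cite{Ya}) and Weinberger (\cite{We}) in the real case, $N$ divides $h(D)$ for infinitely many square-free $D$ of either sign.

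Now fix non-zero integers $m_1,\dots,m_k$. The problem of \emph{simultaneous} divisibility asks whether there are infinitely many square-free $D$ such that
\[ N\mid h(m_1D),\quad\dots,\quad N\mid h(m_kD). \]
In this paper we answer this question affirmatively, for every $N$, for two infinite families of triples $(m_1,m_2,m_3)$. The first one involves a real field and two imaginary fields.

\begin{teo} \label{main-1}
Let $N$ and $m$ be positive integers. There are infinitely many square-free integers $D>0$ such that $N$ divides each of
\[ h(D),\qquad h(-D),\qquad h(-mD). \]
\end{teo}

The second one involves three imaginary fields. Let $a$, $b$, $c$ be positive integers subject to

\begin{ass} \label{ass}
\begin{enumerate}
\item The conic $ax^2+by^2=cz^2$ has a rational point;
\item $ab$ and $-bc$ are squares in $\Q_3$;
\item for each $\ell\in\{2,5\}$, at least one of $ac$ and $-ab$ is a square in $\Q_\ell$.
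\end{enumerate}
\end{ass}

These conditions hold, for instance, for $(a,b,c)=(7,1,c)$ with $c$ any prime congruent to $2$ modulo $105$, including $c=2$.

\begin{teo} \label{main-2}
Let $N$ be a positive integer. Under Assumption \ref{ass}, there are infinitely many square-free integers $D<0$ such that $N$ divides each of
\[ h(aD),\qquad h(bD),\qquad h(cD). \]
\end{teo}

In both theorems, each of the three class groups contains an element whose order is the odd part of $N$. The power of $2$ dividing $N$ is supplied by genus theory.

The earlier work on this problem concerns $k=2$. Infinitely many pairs $\Q(\sqrt D)$, $\Q(\sqrt{mD})$ with both class numbers divisible by $N$ were constructed
\begin{itemize}
\item for $N=3$ and every $m$, by Komatsu (\cite{Ko1}; see also \cite{It});
\item for $N\in\{3,5,7\}$ and every $m$, by Iizuka, Konomi and Nakano (\cite{IKN});
\item for every $N$ when both fields are imaginary, by Komatsu (\cite{Ko2}).
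\end{itemize}
When $N=3$, further fields can be appended by Scholz's reflection theorem. For general $N$ we know of no previous result with $k=3$. A companion problem, in which $D$ is shifted rather than rescaled, is the subject of a conjecture of Iizuka (\cite{Ii1}); for this we refer to \cite{CM}, \cite{Ho} and \cite{Ii2}.

Our construction yields more when some of the fields coincide. As an application we obtain

\begin{teo} \label{main-3}
Let $n$ be an odd positive integer and let $(r,s)$ be either $(1,2)$ or $(2,1)$. There are infinitely many square-free integers $D>0$ such that $\Cl(D)$ contains $(\Z/n\Z)^r$ and $\Cl(-D)$ contains $(\Z/n\Z)^s$.
\end{teo}

Let us describe the method. Let $E:y^2=f(x)$ be an elliptic curve over $\Q$. Up to contributions from bad primes, two points $P$, $Q$ with rational $x$-coordinates determine an ideal class of the quadratic field $\Q\bigl(y(P)y(Q)\bigr)$, which depends bilinearly on $P$ and $Q$. This is the ideal class pairing of Mazur and Tate (\cite{MT}; see also \cite{Bu} and \cite{So}). It measures the difference between the primes at which $P\equiv Q$ and those at which $P\equiv-Q$. Suppose that $x(Q)=\rho\bigl(x(P)\bigr)$ for a rational function $\rho$ whose fixed points are simple and lie under the $2$-torsion of $E$. Then the two sets of primes coincide, and the class of $(P,Q)$ is trivial for \emph{every} $P$. If $P=nR$, it follows that the class of $(R,Q)$ is killed by $n$. We exhibit two curves that carry several functions $\rho$ with this vanishing property, and for which the resulting radicands become proportional on a conic.

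The passage from functions with $n$-divisible divisors to ideal classes, by way of Hilbert's irreducibility theorem, follows Agboola and Pappas (\cite{AP}) and Gillibert and Levin (\cite{GL}), and goes back to Mestre (\cite{Me}). Fractional linear maps and conics were used in a related way by Rubin and Silverberg (\cite{RS}) to produce independent points on quadratic twists.

We stress that the general problem remains open, even for $k=3$. We cannot remove Assumption \ref{ass}, and we do not treat triples containing two different real fields.

\vskip 2mm

\noindent\emph{Notation and conventions.} Throughout, $n\geq3$ is an odd integer. We let
\[ E:y^2=f(x)=(x-e_1)(x-e_2)(x-e_3) \]
with $e_1,e_2,e_3$ distinct integers, and write $O$ for the origin of $E$. The set of primes dividing $2\prod_{i<j}(e_i-e_j)$ is denoted by $S_E$, and $\cl E$ is the smooth model of $E$ over $\Z[S_E^{-1}]$ given by the same equation. Valuations of number fields are normalized to have value group $\Z$. For non-zero elements $A$, $B$ of a field, $A\sim B$ means that $A/B$ is a square in that field.

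\section{The ideal class pairing}

In this section we give the explicit form of the bilinearity of the pairing that will be needed later.

\subsection{A rational function on $E\times E$}

For $k\in\Z$, let $Z_k^\pm$ be the divisor on $\cl E\times\cl E$ defined by $kR\pm Q=O$, where $(R,Q)$ denotes a variable point. It is the graph of multiplication by $\mp k$, so it is flat over $\Z[S_E^{-1}]$. Set
\[ \cl D:=Z_n^+-Z_n^--nZ_1^++nZ_1^-. \]

\begin{prop} \label{alpha-prop}
There is a unique $\alpha\in\Q(E\times E)$ with divisor $\cl D$ on $E\times E$ such that $\alpha(R,O)=1$ identically. Its divisor on $\cl E\times\cl E$ is also $\cl D$, and
\begin{equation} \label{sym-eq}
\alpha(-R,Q)=\alpha(R,-Q)=\alpha(R,Q)^{-1}.
\end{equation}
\end{prop}

\begin{proof} The restriction of $\cl D$ to $\{R\}\times E$ is $(-nR)-(nR)-n(-R)+n(R)$. This divisor has degree $0$ and sum $O$, so it is principal. The restriction of $\cl D$ to $\cl E\times\{O\}$ is the zero divisor. By the seesaw principle, $\cl D$ is the divisor of a function $\alpha$ on $E\times E$. This function is a non-zero constant on $E\times\{O\}$, and we normalize the constant to be $1$.

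The fibers of $\cl E\times\cl E$ are integral, so there is $q\in\Q^\times$ such that $q\alpha$ has divisor exactly $\cl D$ on $\cl E\times\cl E$. The restriction of $q\alpha$ to $\cl E\times\{O\}$, which is $q$, is then a unit. This proves the second assertion. Finally, the three functions in \eqref{sym-eq} all have divisor $-\cl D$ and are equal to $1$ on $E\times\{O\}$. \end{proof}

\subsection{Local pairings}

Let $L$ be a number field and let $v$ be a valuation of $L$ above a prime not in $S_E$, with prime ideal $\mathfrak p_v$. For $X\in E(L)$ with $X\neq O$, let $i_v(X)$ be the largest $k\geq0$ such that $X\equiv O$ modulo $\mathfrak p_v^k$. For $P,Q\in E(L)$ with $Q\neq\pm P$ put
\[ \langle P,Q\rangle_v:=i_v(P+Q)-i_v(P-Q). \]
Pulling back the divisor of $\alpha$ along the section $(R,Q)$ gives
\begin{equation} \label{val-eq}
v\bigl(\alpha(R,Q)\bigr)=\langle nR,Q\rangle_v-n\langle R,Q\rangle_v
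\end{equation}
whenever $Q\neq\pm R,\pm nR$.

For $T\in E[2]$ let $z_T:=y$ if $T\neq O$, and let $z_O:=x/y$. Then $z_T$ is an odd function which is a local parameter along the section $T$ of $\cl E$.

\begin{lemma} \label{pairing-lemma}
Let $P,Q\in E(L)$ be points outside $E[2]$ with $Q\neq\pm P$.
\begin{enumerate}
\item If $x(P)$ and $x(Q)$ have different reductions in $\PP^1$ then $\langle P,Q\rangle_v=0$.
\item Suppose that $P$ and $Q$ both have the same reduction as $T\in E[2]$, and set $s:=z_T(Q)/z_T(P)$. Then
\[ \langle P,Q\rangle_v=v\Big(\frac{1+s}{1-s}\Big). \]
In particular, $\langle P,Q\rangle_v=0$ unless $s^2\equiv1\pmod{\mathfrak p_v}$.
\end{enumerate}
\end{lemma}

\begin{proof} In the first case neither $P+Q$ nor $P-Q$ reduces to $O$. In the second case, $z_T$ is an \'etale coordinate at the reduction of $T$. Hence two points of this residue disc are congruent modulo $\mathfrak p_v^k$ if and only if their $z_T$-coordinates are. Since $z_T$ is odd, we get $i_v(P\pm Q)=v\bigl(z_T(P)\pm z_T(Q)\bigr)$, which gives the formula. If $v(s)<0$ then $v(1+s)=v(1-s)$, while if $v(s)\geq0$ and $s^2\not\equiv1$ then $1+s$ and $1-s$ are units. \end{proof}

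\section{Auxiliary points} \label{aux-sec}

\subsection{Multiplication by $n$}

Let $\varphi\in\Q(x)$ be defined by $x(nR)=\varphi\bigl(x(R)\bigr)$. The quotient $y(nR)/y(R)$ is also a rational function of $x(R)$. Since $n$ is odd, $\varphi$ fixes $e_1$, $e_2$, $e_3$ and $\infty$, and it is unramified above all other points of $\PP^1$. Moreover,
\begin{equation} \label{descent-eq}
\varphi(x)-e_i\sim x-e_i\quad\text{in $\Q(x)$, for $i=1,2,3$.}
\end{equation}
To see this, put $d:=f(x)$ and consider the point $(dx,d^2)$ on the twist $Y^2=\prod_i(X-de_i)$ of $E$ over $\Q(x)$. Its $n$-th multiple has first coordinate $d\varphi(x)$, and $X-de_i$ induces a homomorphism to $\Q(x)^\times/(\Q(x)^\times)^2$ (\cite[Ch. X, \S 1]{Si}).

\subsection{Auxiliary pairs}

Fix a non-constant square-free polynomial $g\in\Q[x]$ which is prime to $f$.

\begin{defi} \label{aux-def}
An \emph{auxiliary pair} $(\rho,\delta)$ relative to $g$ consists of
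\begin{enumerate}
\item a function $\rho\in\Q(x)$ of degree $1$ or $2$ such that
\[ f\bigl(\rho(x)\bigr)\sim\kappa\,g(x)\prod_{e\in\Sigma}(x-e) \]
for some $\kappa\in\Q^\times$ and some subset $\Sigma$ of $\{e_1,e_2,e_3\}$, called the \emph{type} of the pair;
\item an element $\delta=\delta(x,\sigma)$ of norm $1$ in the quadratic extension $\Q(x,\sigma)$ of $\Q(x)$, where $\sigma^2=f(\rho(x))/f(x)$.
\end{enumerate}
\end{defi}

In all our examples but one, $\delta$ will be $1$.

Let $x_0$ be an indeterminate. Choose a point $R$ of $E$ with $x(R)=x_0$, set
\[ P:=nR,\qquad u:=x(P)=\varphi(x_0), \]
and choose a point $Q$ with $x(Q)=\rho(u)$. We keep this notation for the rest of the paper. The function $g(u)$ of $x_0$ has simple zeros, at which $f(u)$ does not vanish, so $f(u)f(\rho(u))$ is not a square in $\bar\Q(x_0)$. In particular $Q\neq\pm R,\pm P$, and we can define
\[ \beta:=\frac{\alpha(R,Q)}{\delta\bigl(u,y(Q)/y(P)\bigr)}. \]
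Every automorphism over $\Q(x_0)$ sends $(R,Q)$ to $(\pm R,\pm Q)$. By \eqref{sym-eq}, both $\alpha(R,Q)$ and $\beta$ are therefore elements of norm $1$ in the quadratic extension of $\Q(x_0)$ generated by $\sqrt{f(u)f(\rho(u))}$. A different choice of $R$ and $Q$ replaces $\beta$ by $\beta^{\pm1}$.

For all but finitely many $x_0\in\Q$ these objects can be specialized, with $R$, $P$, $Q$ outside $E[2]$ and $Q\neq\pm R,\pm P$. The exceptional values will always be tacitly excluded. We obtain a non-zero element
\[ \beta\in F:=\Q\Big(\sqrt{f(u)f(\rho(u))}\Big). \]

\subsection{Valuations of $\beta$}

We have two ways of showing that a valuation of $\beta$ is divisible by $n$. The first one will be used at almost all primes.

\begin{lemma} \label{good-lemma}
Let $x_0\in\Q$, let $L:=\Q\bigl(y(R),y(Q)\bigr)$ and let $\ell\notin S_E$. Suppose that
\begin{equation} \label{good-eq}
\langle P,Q\rangle_v=v\Big(\delta\bigl(u,y(Q)/y(P)\bigr)\Big)
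\end{equation}
for all valuations $v$ of $L$ above $\ell$. Then $n$ divides the valuation of $\beta$ at every prime of $F$ above $\ell$.
\end{lemma}

\begin{proof} By \eqref{val-eq} we have $v(\beta)=-n\langle R,Q\rangle_v$. The claim follows because $[L:F]\leq2$ and $n$ is odd. \end{proof}

The second one applies to any prime, provided that $R$ is close to a $2$-torsion point.

\begin{lemma} \label{bad-lemma}
Let $\ell$ be a prime and let $e\in\{e_1,e_2,e_3,\infty\}$. Suppose that $\Tr(\delta)\in\Q(x)$ is regular at $e$ with value in $\Z_\ell$, and that one of the following holds:
\begin{enumerate}
\item $\rho(e)\neq e$;
\item $\rho(e)=e\neq\infty$, the multiplier $\mu:=\rho'(e)$ is not $1$, and $2(1+\mu)/(1-\mu)\in\Z_\ell$.
\end{enumerate}
If $x_0\in\Q$ is sufficiently close to $e$ in $\PP^1(\Q_\ell)$, then $n$ divides the valuation of $\beta$ at every prime of $F$ above $\ell$.
\end{lemma}

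\begin{proof} Embed $\Q\bigl(y(R),y(Q)\bigr)$, in any way, into the compositum of the quadratic extensions of $\Q_\ell$, which is a fixed local field. Note that an element $\theta$ of this field is a unit if $\theta+\theta^{-1}\in\Z_\ell$. Let $T$ be the $2$-torsion point above $e$. As $x_0$ tends to $e$, the points $R$ and $P$ tend to $T$, so $u$ tends to $e$. Hence the value of $\delta$ is eventually a unit, and it remains to study $\alpha(R,Q)$.

In case (1), $Q$ approaches the set of points $Q_0$ with $x(Q_0)=\rho(e)$. These are different from $T$, so $\alpha$ is regular and non-zero at $(T,Q_0)$. Since $T=-T$, relation \eqref{sym-eq} gives $\alpha(T,Q_0)=\pm1$. Thus $\alpha(R,Q)$ is eventually a unit.

In case (2), $Q$ tends to $T$. Near $(T,T)$ the divisors $Z_n^\pm$ and $Z_1^\pm$ are cut out by $y(nR)\pm y(Q)$ and $y(R)\pm y(Q)$. Therefore
\[ \alpha(R,Q)=U(R,Q)\cdot\frac{1+s}{1-s}\cdot\Big(\frac{1-s'}{1+s'}\Big)^n,\qquad s:=\frac{y(Q)}{y(nR)},\quad s':=\frac{y(Q)}{y(R)}, \]
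where $U$ is a function on $E\times E$ which is regular and non-zero at $(T,T)$. By \eqref{sym-eq} we have $U(R,-Q)=U(R,Q)^{-1}$, so $U(T,T)=\pm1$ and the first factor is eventually a unit. The sum of the second factor and its inverse is $2(1+s^2)/(1-s^2)$, and $s^2=f(\rho(u))/f(u)$ tends to $\mu$. Hence the second factor is eventually a unit too. The third factor is an $n$-th power in $F$, because $s'\in F$. \end{proof}

\section{Independence modulo $p$-th powers}

Let $(\rho_j,\delta_j)$, for $1\leq j\leq k$, be auxiliary pairs relative to the same polynomial $g$ and of pairwise distinct types. Write $Q_j$ and $\beta_j$ for the associated points and elements.

\subsection{The generic case}

Let $x_0$ be an indeterminate and consider the function fields
\[ \cl K_1:=\bar\Q\bigl(\sqrt{u-e_1},\sqrt{u-e_2},\sqrt{u-e_3}\bigr),\qquad\cl K_0:=\cl K_1\bigl(\sqrt{g(u)}\bigr),\qquad\cl K:=\cl K_0(R). \]
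The extension $\cl K_0/\bar\Q(u)$ is Galois with group $(\Z/2\Z)^4$, and the points $P$ and $Q_j$ are rational over $\cl K_0$. The extension $\bar\Q(R)/\bar\Q(P)$ is Galois with group $E[n]$, acting on $R$ by translations. Since $n$ is odd, we get
\[ \Gal(\cl K/\cl K_1)=E[n]\times\{1,\iota\},\qquad\Gal(\cl K/\cl K_0)=E[n], \]
where $\iota$ fixes $R$ and changes the sign of $\sqrt{g(u)}$. Thus $\iota(Q_j)=-Q_j$ for all $j$. By \eqref{descent-eq}, the field $\cl K_1(R)$ fixed by $\iota$ contains $\sqrt{x_0-e_i}$ for $i=1,2,3$.

\begin{prop} \label{generic-prop}
Let $p$ be a prime dividing $n$ and let $a_1,\dots,a_k\in\Z$. If $\prod_j\beta_j^{a_j}$ is a $p$-th power in $\cl K$ then $p$ divides every $a_j$.
\end{prop}

\begin{proof} For a non-zero $\tau\in E[n]$ let $\psi_\tau\in\bar\Q(E)$ have divisor $n(\tau)-n(O)$, and put $\mathfrak d:=(O)-(-\tau)$. On $E\times E$, the divisor of $\alpha(R+\tau,Q)/\alpha(R,Q)$ is
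\[ n\bigl((R+Q)^*\mathfrak d-(R-Q)^*\mathfrak d\bigr). \]
The pull-back of a divisor class of degree $0$ is additive in the morphism, and $\mathfrak d$ is linearly equivalent to $(\tau)-(O)$. So the divisor in brackets is linearly equivalent to $2Q^*\bigl((\tau)-(O)\bigr)$, and
\begin{equation} \label{transl-eq}
\alpha(R+\tau,Q)/\alpha(R,Q)=\psi_\tau(Q)^2\,W_\tau(R,Q)^n
\end{equation}
for some $W_\tau\in\bar\Q(E\times E)$. All these functions are regular and non-zero at $(R,Q_j)$, because $Q_j$ is non-constant and negated by $\iota$, whereas $R$ is fixed by $\iota$.

Translation by $\tau$ is an automorphism of $\cl K$ which fixes the points $Q_j$ and the values of the $\delta_j$. The hypothesis and \eqref{transl-eq} therefore imply that $\prod_j\psi_\tau(Q_j)^{a_j}$ is a $p$-th power in $\cl K$. Evaluation of $\psi_\tau$ modulo $n$-th powers is the composite of the Kummer map $E(\cl K)\rightarrow H^1(\cl K,E[n])$ with the Weil pairing against $\tau$ (\cite[Ch. X, Theorem 1.1]{Si}). As $\tau$ is arbitrary, the Kummer cocycle of
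\[ A:=\sum_ja_jQ_j \]
is killed by $n/p$. In other words, $A=pB$ for some $B\in E(\cl K)$.

We claim that $B\in E(\cl K_0)$. The point $B+\iota(B)$ lies in $E[p]$ and $p$ is odd, so after changing $B$ by a $p$-torsion point we may assume that $\iota(B)=-B$. For $\gamma\in\Gal(\cl K/\cl K_0)$ the point $\gamma(B)-B$ lies in $E[p]$, so it is fixed by $\iota$. It is also negated by $\iota$, since $\gamma$ and $\iota$ commute. Hence it is $O$, and the claim is proved.

Finally, view $E(\cl K_0)$ as the group of morphisms to $E$ from the smooth projective curve with function field $\cl K_0$. The degree is a quadratic form on this group, and the $\Z$-valued bilinear form
\[ (X,Y):=\deg(X+Y)-\deg X-\deg Y \]
is invariant under $\Gal\bigl(\cl K_0/\bar\Q(u)\bigr)$. Since the types are distinct, this Galois group acts on the $Q_j$ through distinct quadratic characters, so the $Q_j$ are pairwise orthogonal. Moreover, $\deg Q_j=8\deg\rho_j$ is a power of $2$. The equalities $2a_j\deg Q_j=(A,Q_j)=p\,(B,Q_j)$ now show that $p\mid a_j$. \end{proof}

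\subsection{Specialization}

Let $x_0=x_0(t)\in\Q(t)$ be a non-constant function such that
\begin{equation} \label{conic-eq}
t\in\bar\Q\bigl(\sqrt{x_0-e_1},\sqrt{x_0-e_2},\sqrt{x_0-e_3}\bigr),
\end{equation}
so that $\bar\Q(t)\subset\cl K_1(R)$. Suppose that there is $d\in\Q(t)$ with
\[ f(u)f\bigl(\rho_j(u)\bigr)\sim d\quad\text{in $\Q(t)$, for $j=1,\dots,k$.} \]
Then all the $\beta_j$ lie in $\Q(t,\sqrt d)$. Note that $d$ is not a square in $\bar\Q(t)$, as $\iota$ changes the sign of $\sqrt d$.

\begin{coro} \label{special-coro}
For all $t\in\Q$ outside a thin set, $F=\Q\bigl(\sqrt{d(t)}\bigr)$ is a quadratic field and, for every prime $p\mid n$, the elements $\beta_1,\dots,\beta_k$ are linearly independent in $F^\times/(F^\times)^p$.
\end{coro}

\begin{proof} Let $p\mid n$ and let $\theta=\prod_j\beta_j^{a_j}$, where $0\leq a_j<p$ and the $a_j$ are not all zero. By Proposition \ref{generic-prop}, $\theta$ is not a $p$-th power in $\Q(t,\sqrt d)$. In particular $\theta\neq\pm1$. Since $\theta$ has norm $1$, it generates $\Q(t,\sqrt d)$ over $\Q(t)$. It follows that
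\[ X^{2p}-\Tr(\theta)X^p+1 \]
is irreducible over $\Q(t)$. Outside a thin set, each of these finitely many polynomials specializes to an irreducible polynomial over $\Q$ (\cite[\S 3.3]{Se}). The specialization of $\theta$ is then a quadratic irrational which is not a $p$-th power in $F$. \end{proof}

\section{Two elliptic curves}

We now write down the auxiliary pairs and check the hypotheses of Lemmas \ref{good-lemma} and \ref{bad-lemma} for them.

\subsection{The curve $y^2=x^3-x$} \label{first-subsec}

Let $f(x)=x^3-x$ and $g(x)=9x^2-1$, so that $S_E=\{2\}$. We use four auxiliary pairs with $\delta=1$ and $\rho(x)=e+\mu(x-e)$. Each of them has type $\{e\}$.
\[ \renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
j&\rho_j(x)&e&\mu&f(\rho_j(x))&f(x)f(\rho_j(x))\sim\\ \hline
1&3x&0&3&3x\,g(x)&3(x^2-1)g(x)\\
2&-3x&0&-3&-3x\,g(x)&-3(x^2-1)g(x)\\
3&(3x-1)/2&1&3/2&\frac38(x-1)g(x)&6x(x+1)g(x)\\
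4&(3x+1)/2&-1&3/2&\frac38(x+1)g(x)&6x(x-1)g(x)
\end{array} \]

\begin{prop} \label{first-prop}
If $x_0\in\Q$ is sufficiently close to $-1$ in $\Q_2$ then, for each of these four pairs, $\beta$ generates the $n$-th power of a fractional ideal of $F$.
\end{prop}

\begin{proof} Let $v$ lie above an odd prime. Then $\mu$ is integral at $v$ and $\mu-1\in\{2,-4,1/2\}$ is a unit. We show that $\langle P,Q\rangle_v=0$. By Lemma \ref{pairing-lemma}, we may suppose that $u$ and $\rho(u)$ have the same reduction. Since $\rho(u)-u=(\mu-1)(u-e)$, this reduction is $e$ or $\infty$. In the first case
\[ s^2=\frac{f(\rho(u))}{f(u)}=\mu\prod_{e_i\neq e}\frac{\rho(u)-e_i}{u-e_i}\equiv\mu. \]
In the second case $z_O^{-2}=x(1-x^{-2})$, and so $s^{-2}\equiv\rho(u)/u\equiv\mu$. In both cases $s^2\not\equiv1$, and the pairing vanishes. Lemma \ref{good-lemma} thus applies to all odd primes.

At the prime $2$ we use Lemma \ref{bad-lemma} at the point $-1$. This point is not fixed by $\rho_1$, $\rho_2$, $\rho_3$, and for $\rho_4$ we have $2(1+\mu)/(1-\mu)=-10$. \end{proof}

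\subsection{The curve $y^2=(x-1)(x+1)(x+9)$} \label{second-subsec}

Let $f(x)=(x-1)(x+1)(x+9)$ and $g(x)=x(x-9)$, so that $S_E=\{2,5\}$. Put
\[ \rho_1(x):=\frac{19x+9}{9-x},\qquad\rho_2(x):=\frac{17x-9}{9-x},\qquad\rho_3(x):=\frac{32x}{(x+3)^2}-1. \]
A direct computation gives the following factorizations.
\[ \renewcommand{\arraystretch}{2.2}
\begin{array}{c|c|c|c|c}
j&\rho_j-1&\rho_j+1&\rho_j+9&\rho_j-x\\ \hline
1&\dfrac{20x}{9-x}&\dfrac{18(x+1)}{9-x}&\dfrac{10(x+9)}{9-x}&\dfrac{(x+1)(x+9)}{9-x}\\
2&\dfrac{18(x-1)}{9-x}&\dfrac{16x}{9-x}&\dfrac{8(x+9)}{9-x}&\dfrac{(x-1)(x+9)}{9-x}\\
3&\dfrac{-2(x-1)(x-9)}{(x+3)^2}&\dfrac{32x}{(x+3)^2}&\dfrac{8(x+1)(x+9)}{(x+3)^2}&\dfrac{-(x-1)^2(x+9)}{(x+3)^2}
\end{array} \]
Hence each $\rho_j$ satisfies condition (1) of Definition \ref{aux-def}, and
\begin{equation} \label{second-eq}
f\cdot(f\circ\rho_1)\sim-(x-1)g,\qquad f\cdot(f\circ\rho_2)\sim-(x+1)g,\qquad f\cdot(f\circ\rho_3)\sim-2g.
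\end{equation}
The fixed points and their multipliers are
\begin{itemize}
\item $-1$ and $-9$ for $\rho_1$, with multipliers $9/5$ and $5/9$;
\item $1$ and $-9$ for $\rho_2$, with multipliers $9/4$ and $4/9$;
\item $1$ and $-9$ for $\rho_3$, with multipliers $1$ and $-16/9$.
\end{itemize}
We take $\delta_1=\delta_2=1$. The double fixed point of $\rho_3$ calls for a correction. For $\rho_3$ we can write
\[ \sigma=\frac{16w}{(x+3)^3}\qquad\text{with }w^2=-2x(x-9), \]
and we set
\[ \delta_3:=\frac{7x+9+4w}{9(x-1)},\qquad\text{so that}\quad\Tr(\delta_3)=\frac{2(7x+9)}{9(x-1)}. \]
This element has norm $1$ because $(7x+9)^2-16w^2=81(x-1)^2$.

\begin{prop} \label{second-prop}
Let $x_0\in\Q$ be sufficiently close to $-9$ in $\Q_3$ and, for each $\ell\in\{2,5\}$, to one of $-1$ and $\infty$ in $\PP^1(\Q_\ell)$. Then, for each of these three pairs, $\beta$ generates the $n$-th power of a fractional ideal of $F$.
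\end{prop}

\begin{proof} We first check \eqref{good-eq} for $v$ above a prime $\ell\geq7$. The maps $\rho_j$ keep their degrees modulo $\ell$, so they commute with reduction. By the last column of the table, $u$ and $\rho_j(u)$ have the same reduction only if $u$ is congruent to one of the fixed points $e$ listed above. In that case $s^2=f(\rho_j(u))/f(u)$ is congruent to the multiplier at $e$. None of $9/5$, $5/9$, $9/4$, $4/9$, $-16/9$ is congruent to $1$ modulo $\ell$. By Lemma \ref{pairing-lemma}, we conclude that $\langle P,Q\rangle_v=0$ unless $j=3$ and $u\equiv1$. If $u\not\equiv1$ then the value of $\delta_3$ has integral trace, so it is a unit. Thus \eqref{good-eq} holds outside this exceptional case.

Suppose then that $j=3$ and $u\equiv1$, so that $w\equiv\pm4$. Replacing $Q$ by $-Q$ changes the sign of $w$ and of both sides of \eqref{good-eq}, so we may assume $w\equiv4$. Then $7u+9+4w\equiv32$, whence $v(\delta_3)=-v(u-1)$. On the other hand, $s=16w/(u+3)^3\equiv1$, and Lemma \ref{pairing-lemma} gives $\langle P,Q\rangle_v=-v(1-s^2)$. Now
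\[ 1-s^2=\frac{(u+3)^6+512u(u-9)}{(u+3)^6}. \]
The numerator vanishes at $u=1$, and its derivative there is $2560=2^9\cdot5$. Hence $v(1-s^2)=v(u-1)$, and \eqref{good-eq} holds in this case too. So Lemma \ref{good-lemma} applies to all $\ell\geq7$.

At the remaining primes we use Lemma \ref{bad-lemma}.
\begin{itemize}
\item Let $\ell=3$ and $e=-9$. The three values of $2(1+\mu)/(1-\mu)$ are $7$, $26/5$, $-14/25$, and $\Tr(\delta_3)$ takes the value $6/5$.
\item Let $\ell\in\{2,5\}$ and $e=\infty$. No $\rho_j$ fixes $e$, and $\Tr(\delta_3)$ takes the value $14/9$.
\item Let $\ell\in\{2,5\}$ and $e=-1$. Only $\rho_1$ fixes $e$, with $2(1+\mu)/(1-\mu)=-7$, and $\Tr(\delta_3)$ takes the value $-2/9$.
\end{itemize}
In each case all the numbers listed lie in $\Z_\ell$, and the proposition follows. \end{proof}

\section{Constructing the ideal classes}

\subsection{From Kummer classes to ideal classes}

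The next lemma is standard.

\begin{lemma} \label{class-lemma}
Let $F$ be a quadratic field whose only roots of unity are $\pm1$. Let $\beta_1,\dots,\beta_k\in F^\times$ generate $n$-th powers of fractional ideals, and suppose that they are linearly independent in $F^\times/(F^\times)^p$ for every prime $p\mid n$. Then the class group of $F$ contains $(\Z/n\Z)^k$ if $F$ is imaginary and $(\Z/n\Z)^{k-1}$ if $F$ is real.
\end{lemma}

\begin{proof} The $\beta_j$ define a homomorphism $(\Z/n\Z)^k\rightarrow F^\times/(F^\times)^n$. Suppose that its kernel has an element of prime order $p$. Then there is a product $\theta=\prod_j\beta_j^{a_j}$, with the $a_j$ not all divisible by $p$, such that $\theta^{n/p}=\lambda^n$ for some $\lambda\in F$. As $F$ has no non-trivial root of unity of odd order, this gives $\theta=\lambda^p$, a contradiction. So the homomorphism is injective.

Sending $\theta$ to the class of the ideal whose $n$-th power is $(\theta)$ maps its image to the class group. The kernel of this map is contained in $\cl O_F^\times/(\cl O_F^\times)^n$, which is trivial if $F$ is imaginary and cyclic if $F$ is real. Finally, a quotient of $(\Z/n\Z)^k$ by a cyclic subgroup contains $(\Z/n\Z)^{k-1}$. \end{proof}

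\subsection{Choice of the parameter}

We use Hilbert's irreducibility theorem in the following form: for every finite set $S$ of places of $\Q$, the complement of a thin subset of $\PP^1(\Q)$ is dense in $\prod_{v\in S}\PP^1(\Q_v)$. This follows from \cite[Theorem 3.5.3]{Se} and weak approximation.

\begin{lemma} \label{choice-lemma}
Let $d\in\Q(t)$ be a function which is not a square in $\bar\Q(t)$, and let $M$ be a positive integer. Let $S$ be a finite set of places of $\Q$, and for $v\in S$ let $\Omega_v$ be a non-empty open subset of $\PP^1(\Q_v)$. Outside any given thin set there is $t\in\Q$ such that $t\in\Omega_v$ for all $v\in S$ and $d(t)$ has odd valuation at $M$ or more primes.
\end{lemma}

\begin{proof} The function $d$ has odd order at some $t_0\in\bar\Q$. Choose $M$ primes $\ell\notin S$ which split completely in $\Q(t_0)$, and view $t_0$ in each $\Q_\ell$. For $t\in\Q_\ell$ close to $t_0$, the parity of $v_\ell\bigl(d(t)\bigr)-v_\ell(t-t_0)$ is constant. Hence $v_\ell\bigl(d(t)\bigr)$ is odd on a non-empty open subset of $\Q_\ell$. Add these primes and open sets to the given ones and apply the density statement above. \end{proof}

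\subsection{Proofs of the main results}

Write $N=2^\nu n$ with $n$ odd. Replacing $N$ by $3N$ if necessary, we may assume that $n\geq3$. Recall from genus theory that the class number of a quadratic field with at least $\nu+2$ ramified primes is divisible by $2^\nu$.

\begin{proof}[Proof of Theorem \ref{main-1}] We work with the pairs of \S\ref{first-subsec}. Put $\Delta:=t^4+6mt^2+m^2$ and $x_0:=-(t^2-m)^2/\Delta$. Then
\[ x_0-1=-\frac{2(t^2+m)^2}{\Delta},\qquad x_0+1=\frac{8mt^2}{\Delta}. \]
The field in \eqref{conic-eq} thus contains $(t^2+m)/(t^2-m)$ and $t/(t^2-m)$, so it contains $t$. By \eqref{descent-eq}, in $\Q(t)$ we have
\[ u^2-1\sim-m,\qquad u(u+1)\sim-2m,\qquad u(u-1)\sim2. \]
Set $d:=3m(1-9u^2)$. The table in \S\ref{first-subsec} now gives
\begin{equation} \label{fields-eq}
f(u)f\bigl(\rho_j(u)\bigr)\sim d,\ -d,\ d,\ -md\qquad\text{for $j=1,2,3,4$ respectively.}
\end{equation}
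Apply Corollary \ref{special-coro} three times: to $\rho_1$ and $\rho_3$, whose types are distinct, to $\rho_2$, and to $\rho_4$.

Let $M$ be large. By Lemma \ref{choice-lemma}, outside the three resulting thin sets we can find $t\in\Q$ such that
\begin{itemize}
\item $t$ is so close to $0$ in $\Q_2$ that Proposition \ref{first-prop} applies to $x_0(t)$;
\item $t$ is so close to $\sqrt m$ in $\R$ that $|u|<1/3$, which is possible since $x_0(\sqrt m)=0=\varphi(0)$;
\item the square-free integer $D$ with $D\sim d(t)$ has at least $M$ prime factors.
\end{itemize}
The second condition ensures that $D>0$. For large $M$, none of the three fields has roots of unity other than $\pm1$. The real field $\Q(\sqrt D)$ contains $\beta_1$ and $\beta_3$, while the imaginary fields $\Q(\sqrt{-D})$ and $\Q(\sqrt{-mD})$ contain $\beta_2$ and $\beta_4$ respectively. By Lemma \ref{class-lemma}, each of the three class groups has an element of order $n$. For large $M$ the three class numbers are also divisible by $2^\nu$, hence by $N$. Letting $M$ grow, we obtain infinitely many $D$. \end{proof}

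\begin{proof}[Proof of Theorem \ref{main-2}] We work with the pairs of \S\ref{second-subsec}. Let $C$ be the smooth projective conic with affine equation
\[ bc\,\eta^2-ab\,\xi^2=1. \]
It is isomorphic to the conic in Assumption \ref{ass}, so we can identify it with $\PP^1$ and its function field with $\Q(t)$. Put
\[ x_0:=1+2ab\,\xi^2=-1+2bc\,\eta^2. \]
Condition \eqref{conic-eq} holds because $\Q(t)=\Q(\xi,\eta)$. By \eqref{descent-eq} we have $u-1\sim2ab$ and $u+1\sim2bc$. With $d:=-2b\,u(u-9)$, relations \eqref{second-eq} become
\[ f(u)f\bigl(\rho_j(u)\bigr)\sim ad,\ cd,\ bd\qquad\text{for $j=1,2,3$ respectively.} \]

The points of $C$ with $x_0=\infty$ are defined over $\Q(\sqrt{ac})$, and those with $x_0=-1$ over $\Q(\sqrt{-ab})$. The points with $x_0=-9$ are defined over $\Q(\sqrt{-5ab},\sqrt{-bc})$, and $-5$ is a square in $\Q_3$. By conditions (2) and (3) of Assumption \ref{ass}, the hypotheses of Proposition \ref{second-prop} therefore hold on non-empty open subsets of $C(\Q_2)$, $C(\Q_3)$ and $C(\Q_5)$. Since $ac>0$, there is also a real point with $x_0=\infty$. Near it $|u|$ is large, so $d<0$.

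Apply Corollary \ref{special-coro} to each of the three pairs separately, and choose $t$ by Lemma \ref{choice-lemma}. The square-free integer $D\sim d(t)$ is negative and has as many prime factors as we wish. By Lemma \ref{class-lemma}, each of $\Cl(aD)$, $\Cl(bD)$, $\Cl(cD)$ has an element of order $n$. We conclude by genus theory, as in the previous proof. \end{proof}

\subsection{Applications}

It remains to treat the cases in which more of the radicands in \eqref{fields-eq} coincide.

\begin{proof}[Proof of Theorem \ref{main-3}] We may assume that $n\geq3$. The computation leading to \eqref{fields-eq} is valid for every non-zero integer $m$.

Take $m=1$ and choose $t$ as in the proof of Theorem \ref{main-1}, now applying Corollary \ref{special-coro} to $\rho_2$ and $\rho_4$ together. This is allowed because their types are $\{0\}$ and $\{-1\}$. Then $\beta_1,\beta_3$ are independent in $\Q(\sqrt D)$ and $\beta_2,\beta_4$ are independent in $\Q(\sqrt{-D})$. Lemma \ref{class-lemma} gives the case $(r,s)=(1,2)$.

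Take $m=-1$, so that $d=3(9u^2-1)$, and require $t$ to be close to $0$ in $\R$ as well as in $\Q_2$. Then $u$ is close to $-1$ and $D>0$. The pairs given by $\rho_1$, $\rho_3$, $\rho_4$ have distinct types and yield three independent elements of $\Q(\sqrt D)$, while $\rho_2$ yields one element of $\Q(\sqrt{-D})$. Lemma \ref{class-lemma} gives the case $(r,s)=(2,1)$. \end{proof}

\begin{thebibliography}{99}

\bibitem{AP} A. Agboola, G. Pappas, \emph{Line bundles, rational points and ideal classes}, Math. Res. Lett. \textbf{7} (2000), 709--717.

\bibitem{Bu} D. A. Buell, \emph{Elliptic curves and class groups of quadratic fields}, J. London Math. Soc. (2) \textbf{15} (1977), 19--25.

\bibitem{CM} J. Chattopadhyay, S. Muthukrishnan, \emph{On the simultaneous $3$-divisibility of class numbers of triples of imaginary quadratic fields}, Acta Arith. \textbf{197} (2021), 105--110.

\bibitem{GL} J. Gillibert, A. Levin, \emph{Pulling back torsion line bundles to ideal classes}, Math. Res. Lett. \textbf{19} (2012), 1171--1184.

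\bibitem{Ho} A. Hoque, \emph{On a conjecture of Iizuka}, J. Number Theory \textbf{238} (2022), 464--473.

\bibitem{Ii1} Y. Iizuka, \emph{On the class number divisibility of pairs of imaginary quadratic fields}, J. Number Theory \textbf{184} (2018), 122--127.

\bibitem{Ii2} Y. Iizuka, \emph{Infinite families of pairs of real quadratic fields whose class numbers are divisible by a given integer}, arXiv:2609.27434.

\bibitem{IKN} Y. Iizuka, Y. Konomi, S. Nakano, \emph{On the class number divisibility of pairs of quadratic fields obtained from points on elliptic curves}, J. Math. Soc. Japan \textbf{68} (2016), 899--915.

\bibitem{It} A. Ito, \emph{On the $3$-divisibility of class numbers of pairs of quadratic fields with splitting conditions}, Funct. Approx. Comment. Math. \textbf{60} (2019), 61--76.

\bibitem{Ko1} T. Komatsu, \emph{An infinite family of pairs of quadratic fields $\Q(\sqrt D)$ and $\Q(\sqrt{mD})$ whose class numbers are both divisible by $3$}, Acta Arith. \textbf{104} (2002), 129--136.

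\bibitem{Ko2} T. Komatsu, \emph{An infinite family of pairs of imaginary quadratic fields with ideal classes of a given order}, Int. J. Number Theory \textbf{13} (2017), 253--260.

\bibitem{MT} B. Mazur, J. Tate, \emph{Canonical height pairings via biextensions}, in: Arithmetic and geometry, Vol. I, Progr. Math. \textbf{35}, Birkh\"auser, Boston, 1983, 195--237.

\bibitem{Me} J.-F. Mestre, \emph{Courbes elliptiques et groupes de classes d'id\'eaux de certains corps quadratiques}, J. Reine Angew. Math. \textbf{343} (1983), 23--35.

\bibitem{Na} T. Nagell, \emph{\"Uber die Klassenzahl imagin\"ar-quadratischer Zahlk\"orper}, Abh. Math. Sem. Univ. Hamburg \textbf{1} (1922), 140--150.

\bibitem{RS} K. Rubin, A. Silverberg, \emph{Rank frequencies for quadratic twists of elliptic curves}, Experiment. Math. \textbf{10} (2001), 559--569.

\bibitem{Se} J.-P. Serre, \emph{Topics in Galois theory}, Jones and Bartlett, Boston, 1992.

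\bibitem{Si} J. H. Silverman, \emph{The arithmetic of elliptic curves}, second edition, Grad. Texts in Math. \textbf{106}, Springer, 2009.

\bibitem{So} R. Soleng, \emph{Homomorphisms from the group of rational points on elliptic curves to class groups of quadratic number fields}, J. Number Theory \textbf{46} (1994), 214--229.

\bibitem{We} P. J. Weinberger, \emph{Real quadratic fields with class numbers divisible by $n$}, J. Number Theory \textbf{5} (1973), 237--241.

\bibitem{Ya} Y. Yamamoto, \emph{On unramified Galois extensions of quadratic number fields}, Osaka J. Math. \textbf{7} (1970), 57--76.

\end{thebibliography}

\end{document}
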